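\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfD}{\mathfrak{D}}
\newcommand{\mfU}{\mathfrak{U}}
\newcommand{\msD}{\mathsf{D}}
\newcommand{\msH}{\mathsf{H}}
\newcommand{\msX}{\mathsf{X}}
\newcommand{\msp}{\mathsf{p}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{center}
{\Large\textbf{On the two presentations of deformed double current algebras}}

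\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

Abstract: We give a short proof of the theorem of Guay and Yang that the Kac--Moody type presentation and the double current presentation of the deformed double current algebra of a simple Lie algebra $\g$ are equivalent. It rests on the fact that, outside type $A$, one explicit vector generates the kernel of the Killing form $\g\ot\g\to\C$ as a $\g$-module. The proof also shows that several defining relations are redundant.

\bigskip

\tableofcontents

\section{Introduction}

The deformed double current algebra of a complex simple Lie algebra $\g$ is a quantum algebra attached to the universal central extension of $\g[u,v]$. It goes back to Guay's work on Cherednik algebras and affine Yangians \cite{G1,G2}, and it has two descriptions. One of them, $\msD(\g)$, has generators indexed by the affine Dynkin diagram and comes from the affine Yangian. The other, $\mfD(\g)$, is assembled from two current algebras, with a cross relation for every pair of roots $\beta_1\neq-\beta_2$. It is the form needed for the elliptic Casimir connection \cite{TLY}.

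Guay and Yang proved that $\msD(\g)\cong\mfD(\g)$ when $\g$ has rank at least $3$ and is not of type $A$ \cite[Theorem 2.1]{GY}; type $A$ had been treated in \cite{G2}. We know of no other proof of their theorem. Most of their argument serves to derive the cross relations in $\msD(\g)$. For $\beta_1$ the lowest root, they use one induction for positive $\beta_2$ and another for negative $\beta_2$. They then reach long roots $\beta_1$ by Weyl group operators, and short roots through auxiliary relations with the Cartan subalgebra.

In the proof given here, the cross relations say that a certain homomorphism of $\g$-modules vanishes on the kernel of the Killing form in $\g\ot\g$. That kernel is generated by a single vector (Lemma \ref{lem:cyclic}), and vanishing on this vector is one of the defining relations of $\msD(\g)$. This replaces all the steps just listed. Two other parts of the proof also become shorter. The one delicate relation of $\msD(\g)$ is reduced, for reasons of weight, to a one-line identity in $\mfU(\g)$. The generators $P(x)$ are found inside an explicit finite-dimensional module, so there is no need to show that all of $\msD(\g)$ is locally finite.

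Several ingredients come from earlier work. From \cite{GY} we keep the use of the invariance of the Casimir tensor, the commutator chosen to express $P(X_{-\theta})$ in \S\ref{ssec:hom}, and the idea, credited there to Toledano Laredo, of building $P$ from a lowest weight vector. It is classical that the product of a lowest and a highest weight vector generates a tensor product of two irreducible modules (see \cite{PRV}). Lemmas \ref{lem:K} and \ref{lem:Q} are known facts about $\g[t]$, which \cite{GY} uses without writing out proofs; we include them with proofs. Beyond textbook facts on semisimple Lie algebras, we rely only on the Gabber--Kac theorem.

Section \ref{sec:main} contains the definitions, the theorem and its proof. Section \ref{sec:cons} records two consequences of the argument.

\section{The two presentations and their equivalence}\label{sec:main}

Let $\g=\mfn^-\oplus\h\oplus\mfn^+$ be a finite-dimensional complex simple Lie algebra of rank $N$, not of type $A$, with Killing form $(\cdot,\cdot)$. Denote by $\Delta\supset\Delta^+$ the sets of roots and of positive roots, by $\al_1,\dots,\al_N$ the simple roots, and by $\theta$ the highest root. Fix root vectors $X_\al$ with $(X_\al,X_{-\al})=1$, and put
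\[
H_\al=[X_\al,X_{-\al}],\qquad X_i^\pm=X_{\pm\al_i},\qquad H_i=H_{\al_i},\qquad F=X_{-\theta}.
\]
Let $\al_0=-\theta$ and $c_{ij}=2(\al_i,\al_j)/(\al_i,\al_i)$ for $0\le i,j\le N$. Exactly one simple root $\al_k$ is not orthogonal to $\theta$, and $c_{0k}=-1$. Thus, with $d=(\theta,\theta)/2$,
\[
a_i:=(\al_0,\al_i)=-d\,\delta_{ik}\qquad(1\le i\le N).
\]
(These scalars are $d_0$ and $d_0c_{0i}$ in \cite{GY}.) The vector $F$ commutes with $\mfn^-$, and with $X_i^+$ for $i\ne k$. Put $f=X_k^-$ and let $f'$ be the root vector of weight $\al_k-\theta$ with $[f,f']=F$. Writing $S(x,y)=xy+yx$, define the following elements of $\mfU(\g)$:
\begin{gather*}
\omega_i^\pm=\pm\frac14\sum_{\al\in\Delta^+}S\big([X_i^\pm,X_{\pm\al}],X_{\mp\al}\big)-\frac14S(X_i^\pm,H_i),\\
\nu_i=\frac14\sum_{\al\in\Delta^+}(\al_i,\al)S(X_\al,X_{-\al})-\frac12H_i^2,\qquad \omega_0^+=[f',\omega_k^-].
\end{gather*}
Fix $\la\in\C$.

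\begin{definition}[{\cite[Definition 2.1]{GY}}]\label{def:KM}
The algebra $\msD(\g)$ has generators $\msX^\pm_{i,r}$, $\msH_{i,r}$, $\msX^+_{0,r}$, where $1\le i\le N$ and $r=0,1$, and two groups of relations. The first group is, for $1\le i,j\le N$ and $r,s\in\{0,1\}$,
\begin{gather}
[\msH_{i,r},\msH_{j,s}]=0,\qquad [\msH_{i,0},\msX^\pm_{j,r}]=\pm(\al_i,\al_j)\msX^\pm_{j,r},\qquad [\msH_{i,1},\msX^\pm_{j,0}]=[\msH_{i,0},\msX^\pm_{j,1}],\label{u1}\\
[\msX^\pm_{i,1},\msX^\pm_{j,0}]=[\msX^\pm_{i,0},\msX^\pm_{j,1}],\qquad [\msX^+_{i,r},\msX^-_{j,s}]=\delta_{ij}\msH_{i,r+s}\quad(r+s\le1),\label{u2}\\
[\msH_{i,0},\msX^+_{0,0}]=a_i\msX^+_{0,0},\qquad[\msX^+_{0,0},\msX^-_{i,0}]=0,\qquad \ad(\msX^\pm_{l,0})^{1-c_{lm}}(\msX^\pm_{m,0})=0,\label{u3}
\end{gather}
where $0\le l\neq m\le N$ and the index $0$ occurs only with the sign $+$. By Serre's theorem, $X_i^\pm\mapsto\msX^\pm_{i,0}$, $H_i\mapsto\msH_{i,0}$ defines a homomorphism on $\mfU(\g)$, and we use the same symbol for an element of $\mfU(\g)$ and its image. The second group is
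\begin{gather}
[H_j,\msX^+_{0,1}]=a_j\msX^+_{0,1},\qquad [\msX^+_{0,1},X_j^-]=\la[X_j^-,\omega_0^+]\qquad(1\le j\le N),\label{d1}\\
[\msX^+_{k,1},\msX^+_{0,0}]-[X_k^+,\msX^+_{0,1}]=\frac{a_k\la}2S(X_k^+,F)+\la[\omega_k^+,F]+\la[X_k^+,\omega_0^+],\label{d2}\\
[\msH_{k,1},\msX^+_{0,0}]-[H_k,\msX^+_{0,1}]=\frac{a_k\la}2S(H_k,F)+\la[\nu_k,F]+a_k\la\,\omega_0^+,\label{d3}\\
[\msX^+_{0,1},X_i^+]=\la[X_i^+,\omega_0^+],\qquad[\msX^+_{0,0},\msX^\pm_{i,1}]=\la[F,\omega_i^\pm]\qquad(i\ne0,k),\label{d4}\\
[\msX^+_{0,1},\msX^+_{0,0}]=2d\la\,\msX^+_{0,0}F.\label{d5}
\end{gather}
\end{definition}

\begin{remark}
In \cite{GY} this definition is phrased as a modification of the relations for $\la=0$. We have written out the list that is verified in \cite[\S2.1]{GY}. In particular, $[\msX^+_{0,0},\msX^-_{k,1}]$ and $[\msX^+_{0,0},\msH_{i,1}]$ for $i\neq k$ are not set to zero: their values follow from the relations above.
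\end{remark}

Any algebra that receives a homomorphism from $\mfU(\g)$ is a $\g$-module under commutators. The word \emph{equivariant} refers to this action and to the adjoint action on $\g$.

\begin{definition}[{\cite[Definition 2.2]{GY}}]\label{def:DC}
The algebra $\mfD(\g)$ has generators $x,K(x),Q(x),P(x)$, for $x\in\g$, subject to the following conditions:
\begin{itemize}
\item there are homomorphisms $\mfU(\g[v])\to\mfD(\g)$ and $\mfU(\g[u])\to\mfD(\g)$ with $x\mapsto x$, $x\ot v\mapsto K(x)$ and $x\ot u\mapsto Q(x)$;
\item $P$ is linear and equivariant;
\item for all roots $\beta_1\ne-\beta_2$,
\end{itemize}
\begin{equation}\label{cross}
[K(X_{\beta_1}),Q(X_{\beta_2})]=P([X_{\beta_1},X_{\beta_2}])-\frac{(\beta_1,\beta_2)\la}4S(X_{\beta_1},X_{\beta_2})+\frac\la4\sum_{\al\in\Delta}S\big([X_{\beta_1},X_\al],[X_{-\al},X_{\beta_2}]\big).
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 2.1]{GY}}]\label{thm:main}
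The formulas
\begin{gather*}
\varphi(\msX^\pm_{i,0})=X_i^\pm,\quad\varphi(\msH_{i,0})=H_i,\quad\varphi(\msX^\pm_{i,1})=Q(X_i^\pm),\quad\varphi(\msH_{i,1})=Q(H_i)\qquad(1\le i\le N),\\
\varphi(\msX^+_{0,0})=K(F),\qquad\varphi(\msX^+_{0,1})=P(F)-\la\omega_0^+
\end{gather*}
define an isomorphism of algebras $\varphi:\msD(\g)\to\mfD(\g)$.
\end{theorem}

We first rewrite both sets of relations, then check that $\varphi$ exists, and finally construct its inverse.

\subsection{Both presentations have an invariant form}

For dual bases $\{x_b\}$, $\{x^b\}$ of $\g$, set
\[
\Gamma(x,y)=\frac14\sum_bS\big([x,x_b],[x^b,y]\big)\in\mfU(\g).
\]
Since $\sum_bx_b\ot x^b$ is invariant, $\Gamma$ is equivariant: $[z,\Gamma(x,y)]=\Gamma([z,x],y)+\Gamma(x,[z,y])$. We compute with the basis formed by the $X_\al$ and an orthonormal basis $\{h_j\}$ of $\h$. The $h_j$ contribute $-\frac14(\beta_1,\beta_2)S(X_{\beta_1},X_{\beta_2})$ to $\Gamma(X_{\beta_1},X_{\beta_2})$. Hence \eqref{cross} says exactly that the equivariant map
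\begin{equation}\label{R}
R(x\ot y)=[K(x),Q(y)]-P([x,y])-\la\Gamma(x,y)
\end{equation}
vanishes on $X_{\beta_1}\ot X_{\beta_2}$ for $\beta_1\ne-\beta_2$. All these tensors lie in the kernel $T$ of the Killing form $\g\ot\g\to\C$.

\begin{lemma}\label{lem:cyclic}
The $\g$-module $T$ is generated by $F\ot X_k^+$.
\end{lemma}

\begin{proof}
Let $M\subset T$ be the submodule generated by this vector. As $X_i^+$ commutes with $F$ for $i\ne k$,
\[
F\ot\ad(X^+_{i_1})\cdots\ad(X^+_{i_m})(X_k^+)\in M\qquad\text{for all }i_1,\dots,i_m\neq k.
\]
By the Jacobi identity, the second factors span all Lie monomials in the $X_i^+$ that contain $X_k^+$ exactly once. So $F\ot X_\beta\in M$ whenever the coefficient of $\al_k$ in the root $\beta$ is $1$. That coefficient is $(\beta,\theta)/d$, and therefore $F\ot X_{\theta-\al_k}\in M$.

Now let $\xi=F\ot X_\theta$. The vector $X_i^-\cdot\xi=F\ot[X_i^-,X_\theta]$ is zero for $i\ne k$ and lies in $M$ for $i=k$. Thus the class of $\xi$ in the finite-dimensional module $(\g\ot\g)/M$ has weight $0$ and is killed by $\mfn^-$, so it is invariant. But $\xi$ generates $\g\ot\g$: applying $\mfU(\mfn^-)$ gives $F\ot\g$, and the set of $x$ with $x\ot\g\subset\mfU(\g)\xi$ is an ideal of $\g$. Hence $M$ has codimension at most $1$, and $M=T$.
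\end{proof}

The relations of $\msD(\g)$ can be expressed through $\Gamma$ as well.

\begin{lemma}\label{lem:omega}
For $1\le i\le N$, we have in $\mfU(\g)$
\[
[F,\omega_i^-]=\Gamma(F,X_i^-),\quad
[F,\nu_i]=\Gamma(F,H_i)+\frac{a_i}2S(H_i,F),\quad
[F,\omega_i^+]=\Gamma(F,X_i^+)+\frac{a_i}2S(X_i^+,F).
\]
\end{lemma}

\begin{proof}
Put $w(y)=\frac14\sum_{\al\in\Delta^+}S(X_\al,[X_{-\al},y])$. Then
\[
\omega_i^-=w(X_i^-)-\tfrac14S(X_i^-,H_i),\qquad\nu_i=w(H_i)-\tfrac12H_i^2,\qquad\omega_i^+=w(X_i^+).
\]
The first two equalities are the definitions. The third says that $X_i^+$ commutes with the Casimir element $\sum_{\al\in\Delta^+}S(X_\al,X_{-\al})+\sum_jh_j^2$. Since $[F,\mfn^-]=0$, the Leibniz rule gives
\begin{equation}\label{Fw}
[F,w(y)]=\Gamma(F,y)-\tfrac14S(F,[H_\theta,y])+w([F,y]).
\end{equation}
We have $[H_\theta,X_i^\pm]=\mp a_iX_i^\pm$, $[F,H_i]=-a_iF$ and $w(F)=0$, and the first two formulas follow. For the third, $[X_{-\al},[F,X_i^+]]$ has weight $-\theta+\al_i-\al$, so it vanishes for positive $\al\ne\al_i$. For $\al=\al_i$ it equals $a_iF$. Hence $w([F,X_i^+])=\frac{a_i}4S(X_i^+,F)$, as required.
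\end{proof}

Set $\msp=\msX^+_{0,1}+\la\omega_0^+$. By Lemma \ref{lem:omega}, and because $\omega_0^+$ has weight $-\theta$, relations \eqref{d1}--\eqref{d4} are respectively equivalent to
\begin{gather}
[H_j,\msp]=a_j\msp,\qquad[\msp,X_j^-]=0\qquad(1\le j\le N),\label{e1}\\
[\msX^+_{0,0},\msX^+_{k,1}]=[\msp,X_k^+]+\la\Gamma(F,X_k^+),\label{e2}\\
[\msX^+_{0,0},\msH_{k,1}]=[\msp,H_k]+\la\Gamma(F,H_k),\label{e3}\\
[\msp,X_i^+]=0,\qquad[\msX^+_{0,0},\msX^\pm_{i,1}]=\la\Gamma(F,X_i^\pm)\qquad(i\ne0,k).\label{e4}
\end{gather}

\subsection{The map \texorpdfstring{$\varphi$}{phi} is well defined}\label{ssec:hom}

Each of the relations \eqref{u1}--\eqref{u3} is sent to an identity coming from $\g[u]$ or from $\g[v]$. In $\mfD(\g)$ we have $R(F\ot X_k^+)=0$, so $R(T)=0$ by Lemma \ref{lem:cyclic}. Since $\msp$ is sent to $P(F)$, relations \eqref{e1}--\eqref{e4} follow from this and the equivariance of $P$.

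Only \eqref{d5} is left. Let $x,y,z\in\g$ be weight vectors whose weights add up to $-2\theta$. Then $[z,x]\ot y$ and $x\ot[z,y]$ are multiples of $F\ot F$. As $[K(z),xy]=K([z,x])y+xK([z,y])$ and $K(F)$ commutes with $F$, we get
\begin{equation}\label{erase}
[K(z),xy]=c\,K(F)F,\qquad\text{where $c\in\C$ is given by }[z,xy]=c\,F^2\text{ in }\mfU(\g).
\end{equation}

From $R(T)=0$ we have $P(F)=[K(f),Q(f')]-\la\Gamma(f,f')$ and $[K(F),Q(f')]=\la\Gamma(F,f')$. Since $K(F)$ commutes with $K(f)$,
\[
[K(F),P(F)-\la\omega_0^+]=\la\Big([K(f),\Gamma(F,f')]-[K(F),\Gamma(f,f')]-[K(F),\omega_0^+]\Big).
\]
The expression in parentheses is a linear combination of commutators as in \eqref{erase}. So it equals $cK(F)F$, where
\[
cF^2=[f,\Gamma(F,f')]-[F,\Gamma(f,f')]-[F,\omega_0^+]=\Gamma(F,F)-0+\Gamma(F,F).
\]
Here we used the equivariance of $\Gamma$, together with $[F,\omega_0^+]=[f',\Gamma(F,f)]$, which follows from Lemma \ref{lem:omega}. Taking $y=F$ in \eqref{Fw} gives $\Gamma(F,F)=-dF^2$. Thus $c=-2d$, and $\varphi$ respects \eqref{d5}.

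\subsection{The map \texorpdfstring{$\varphi$}{phi} is invertible}\label{ssec:inv}

We need the two current algebras inside $\msD(\g)$. This concerns only the undeformed relations \eqref{u1}--\eqref{u3}. We use the Gabber--Kac theorem in the following form (\cite{GK}; see \cite[Theorems 7.4 and 9.11]{Kac}): the Lie algebra $\mfn^+\oplus t\g[t]$ is presented by the generators $e_0=F\ot t$ and $e_i=X_i^+$ $(1\le i\le N)$ and the Serre relations $\ad(e_l)^{1-c_{lm}}(e_m)=0$ $(0\le l\neq m\le N)$.

\begin{lemma}\label{lem:K}
Let $e_0\in\msD(\g)$ have weight $-\theta$, commute with $\mfn^-$, and satisfy these Serre relations with the $e_i=X_i^+$. Then $\g\to\msD(\g)$ extends to a Lie algebra homomorphism $\g[t]\to\msD(\g)$ with $F\ot t\mapsto e_0$.
\end{lemma}

\begin{proof}
Let $L$ be the Lie algebra generated by $\g$ and a symbol $e_0$ subject to these conditions. Let $L^+$ be the subalgebra generated by $e_0,\dots,e_N$, and $\mfb^-=\mfn^-\oplus\h$. We have $[X_i^-,L^+]\subset\h+L^+$ and $[e_0,\mfb^-]\subset\C e_0$, so $\mfb^-+L^+$ is stable under brackets with all the generators and equals $L$. The homomorphism $L\to\g[t]$ with $e_0\mapsto F\ot t$ is the identity on $\mfb^-$. By the Gabber--Kac theorem it maps $L^+$ isomorphically onto the complement $\mfn^+\oplus t\g[t]$. Hence $L\cong\g[t]$.
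\end{proof}

The next lemma is the classical limit of the minimal presentation of the Yangian in \cite{Le} and \cite[Theorem 2.13]{GNW}; see also \cite[\S2.4]{GWX}. The automorphisms $\tau_i$ below are used in a similar way in \cite[\S3]{GNW}.

\begin{lemma}\label{lem:Q}
The map $\g\to\msD(\g)$ extends to a Lie algebra homomorphism $\g[u]\to\msD(\g)$ with $X_i^\pm\ot u\mapsto\msX^\pm_{i,1}$ and $H_i\ot u\mapsto\msH_{i,1}$.
\end{lemma}

\begin{proof}
Define $Q$ linearly by $Q(H_i)=\msH_{i,1}$ and $Q(X_i^\pm)=\msX^\pm_{i,1}$. By \eqref{u1} and \eqref{u2}, its restriction to $\mfl_i=\h\oplus\C X_i^+\oplus\C X_i^-$ is $\mfl_i$-equivariant. So $\ad X_i^\pm$ is locally nilpotent on the subalgebra generated by $\g$ and $Q(\h)$. With $E_i=2X_i^+/(\al_i,\al_i)$, the automorphism $\tau_i=e^{\ad E_i}e^{-\ad X_i^-}e^{\ad E_i}$ of this subalgebra sends $Q(h)$ to $Q(s_ih)$ and $\C X_\al$ onto $\C X_{s_i\al}$, where $s_i$ is the simple reflection. The implication $\al(h)=0\Rightarrow[Q(h),X_\al]=0$ holds for simple roots $\al$, and hence for all roots. We can therefore extend $Q$ to $\g$ by
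\[
[Q(h),X_\al]=\al(h)Q(X_\al)\qquad(h\in\h).
\]
If $\al\neq\pm\al_i$, choose $h$ with $\al(h)=1$ and $\al_i(h)=0$. Then
\[
[X_i^\pm,Q(X_\al)]=\big[Q(h),[X_i^\pm,X_\al]\big]=Q([X_i^\pm,X_\al]).
\]
So $Q$ is equivariant.

It follows that $e_0=Q(F)$ satisfies every hypothesis of Lemma \ref{lem:K}, except possibly $\ad(e_0)^2(X_k^+)=0$. This relation reads $[Q(F),Q(f')]=0$. Choose $h$ with $\theta(h)=0$ and $\al_k(h)=1$. Applying $\ad F$ to $[Q(H_\theta),Q(h)]=0$ gives $[Q(F),Q(h)]=0$, and then applying $\ad f'$ gives $[Q(F),Q(f')]=0$. The homomorphism provided by Lemma \ref{lem:K} sends $x\ot u$ to $Q(x)$ for all $x$, by equivariance.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Lemma \ref{lem:K} with $e_0=\msX^+_{0,0}$ and Lemma \ref{lem:Q} give homomorphisms from $\mfU(\g[v])$ and $\mfU(\g[u])$ to $\msD(\g)$. Write $K(x),Q(x)\in\msD(\g)$ for the images of $x\ot v$ and $x\ot u$.

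The elements $[K(x),Q(y)]-\la\Gamma(x,y)$ span a finite-dimensional $\g$-submodule $V$ of $\msD(\g)$. By \eqref{e2}, $V$ contains $[\msp,X_k^+]$. By \eqref{e1}, it then contains
\[
\big[[\msp,X_k^+],X_k^-\big]=[\msp,H_k]=d\,\msp.
\]
Thus $\msp$ is a vector of weight $-\theta$, killed by $\mfn^-$, in a finite-dimensional module. Consequently there is an equivariant linear map $P:\g\to V$ with $P(F)=\msp$.

Define the equivariant map $R:\g\ot\g\to\msD(\g)$ by \eqref{R}. Relation \eqref{e2} says that $R(F\ot X_k^+)=0$. By Lemma \ref{lem:cyclic}, $R(T)=0$, so all the relations \eqref{cross} hold in $\msD(\g)$.

We obtain a homomorphism $\psi:\mfD(\g)\to\msD(\g)$ sending $x,K(x),Q(x),P(x)$ to the elements with the same names. By construction, $\psi\varphi$ fixes the generators of $\msD(\g)$. The map $\varphi\psi$ fixes $\g$, $K(F)$, $Q(H_k)$ and $P(F)$, and these generate $\mfD(\g)$ because $\g$ is simple. Hence $\psi=\varphi^{-1}$.
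\end{proof}

\section{Two consequences}\label{sec:cons}

\begin{proposition}
Relations \eqref{d3}, \eqref{d4} and \eqref{d5} follow from \eqref{u1}--\eqref{d2}.
\end{proposition}

\begin{proof}
Let $\msD'$ be the algebra defined by \eqref{u1}--\eqref{d2}. No other relation is used in \S\ref{ssec:inv}, so the same argument inverts the composite $\msD'\twoheadrightarrow\msD(\g)\to\mfD(\g)$. The first arrow is therefore injective.
\end{proof}

\begin{proposition}
There is an element $Z\in\mfD(\g)$, commuting with $\g$, such that
\[
[K(x),Q(y)]=P([x,y])+\la\Gamma(x,y)+(x,y)Z\qquad\text{for all }x,y\in\g.
\]
\end{proposition}

\begin{proof}
The equivariant map $R$ factors through the trivial module $(\g\ot\g)/T$.
\end{proof}

This formula contains Lemmas 3.1 and 3.2 and Proposition 4.1 of \cite{GY}. Up to a scalar, $Z$ is the central element of \cite[Theorem 4.1]{GY}.

\begin{remark}
The hypothesis $N\ge3$ of \cite{GY} was not needed, so Definitions \ref{def:KM} and \ref{def:DC} give isomorphic algebras in types $B_2$ and $G_2$ too. We make no claim that these algebras are flat deformations.
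\end{remark}

\end{document}
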